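\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lu}{\underline{u}}

\title{A short construction of asymptotically conical Ricci-flat K\"ahler metrics on $\CC^2$ with cone singularities along a complex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of de Borbon's existence theorem for asymptotically conical Ricci-flat K\"ahler metrics on $\CC^2$ with cone singularities along a smooth curve. The potential is a limit of smooth solutions on balls, and every global estimate on it comes from the maximum principle.
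\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a polynomial of degree $d\ge2$ in $x=(z,w)\in\CC^2$ whose zero set $C$ is a smooth curve. Suppose that the top degree part $P_d$ vanishes on $d$ distinct lines $L_1,\dots,L_d$, with union $L$. Let
\[
\frac{d-2}{d}<\beta<1,\qquad c=1-\frac{d(1-\beta)}2\in(0,1).
\]
There is then a flat K\"ahler cone metric $g_F=dr^2+r^2\overline g$ on $\CC^2$ with cone angle $2\pi\beta$ along $L$, recalled in Section \ref{flat}. Write $\mathcal D$ for the set of diffeomorphisms $H$ of $\CC^2$ which send the part of $C$ outside some compact set into $L$, and for which the derivatives of $H-\mathrm{id}$ of each order $n\ge0$ are $O(|x|^{-n})$. Put $\Omega=dz\wedge dw/\sqrt2$.

\begin{theorem}[de Borbon \cite{dB}]\label{thm}
Let $\max\{-1/c,-4\}<\nu<0$. There exist $H\in\mathcal D$ and a K\"ahler metric $g_{RF}$ on $\CC^2$, with cone angle $2\pi\beta$ along $C$, such that
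\begin{equation}\label{RF}
\omega_{RF}^2=|P|^{2\beta-2}\,\Omega\wedge\overline\Omega
\end{equation}
and, outside a compact set and for some constant $A$,
\begin{equation}\label{AC}
|(H^{-1})^*g_{RF}-g_F|_{g_F}\le A r^{\nu}.
\end{equation}
\end{theorem}

For $d=2$ such metrics were first found by Donaldson \cite{Don}, through the Gibbons--Hawking ansatz. Two comments on the statement:
\begin{enumerate}
\item The metric is smooth and Ricci-flat off $C$. Its cone singularities are H\"older continuous in the sense of \cite{Don}; see Subsection \ref{schauder}.
\item The range of $\nu$ is the one reached in \cite{dB}. As there, the proof gives the decay in a scale invariant H\"older norm.
\end{enumerate}

The only earlier proof that we know is the original one, by the continuity method. It needs a Fredholm theory in weighted H\"older spaces, a global Sobolev inequality, two Moser iterations, an auxiliary cone metric with bisectional curvature bounded above, and the conical $C^{2,\alpha}$ estimate of Chen--Wang \cite{CW2}. We use none of these. Apart from the spherical metric which defines $g_F$, the only result on cone singularities that we quote is Donaldson's linear interior estimate. The other inputs are standard theorems about smooth solutions or uniformly elliptic equations.

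Among later works, \cite{dBS} extends the original method to ALE metrics with cone singularities along a compact divisor. Liu \cite{Liu} constructs smooth Ricci-flat metrics with a prescribed, possibly singular, tangent cone at infinity. Like us he uses expanding domains and a Schwarz-type estimate, but his theorem has no cone singularities along a divisor and does not contain Theorem \ref{thm}.

\subsection*{Outline of proof of Theorem \ref{thm} and content of the paper}
Section \ref{flat} recalls the flat cone. In Section \ref{reference} we build a potential $\phi$ which solves \eqref{RF} up to an error $O(r^{-2-2a})$, with $a>0$. This takes a Taylor expansion in the scaling parameter and at most one linear equation on the link of the cone.

In Section \ref{apriori} we solve a smoothed equation on balls, with boundary value $+\infty$. Because of this boundary value, no boundary estimates are needed. Explicit functions of $\phi$ serve as barriers and give the decay of the potential. For the $C^2$ estimate we apply Bochner's formula to the three forms $dz$, $dw$, $dP$. The bad term caused by the cone singularity is cancelled exactly by the Ricci curvature of the smoothing. H\"older continuity of the limit metric follows from the weak Harnack inequality and the holonomy around $C$.

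Most of the individual devices have precedents. The formula for $g_F$, the diffeomorphism, and the use of a Schwarz-type inequality are as in \cite{dB}; the last goes back to \cite{JMR}. Inserting $e^{\lambda u}$ and letting $\lambda\to0$ is the method of Tian--Yau \cite{TY}. A preliminary linear correction is used in \cite{CH}, and smoothings of the conical volume form in \cite{CGP,Yao,DS}. Lemma \ref{max} is a form of Jeffres' trick \cite{Jef}. Our lower barrier has the Eguchi--Hanson type of profile (compare \cite{CL} for the real equation), and the upper one is of Keller--Osserman type \cite{Oss}. Proposition \ref{holder} is a special case of results in \cite{GP,CW1,CW2}. Its proof here is a two-dimensional variant of the Evans--Krylov argument, close to the one for harmonic maps in \cite{GH}.

\section{Flat metrics}\label{flat}

For a real function $u$ we write $\omega_u=\frac i2\partial\overline\partial u$ and $\MA(u)=\det(u_{i\overline j})$, the determinant being taken in the coordinates $z,w$. Thus \eqref{RF} for $\omega_u$ reads
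\[
\MA(u)=\mu,\qquad \mu:=|P|^{2\beta-2}.
\]
When $\omega_u>0$ we put $\Delta_uh=\tr_{\omega_u}\omega_h=u^{i\overline j}h_{i\overline j}$, which is a quarter of the Riemannian Laplacian, and $|\xi|_u^2=u^{i\overline j}\xi_i\overline{\xi_j}$. The letter $K$ denotes constants that may change from line to line, and $\simeq$ means uniformly equivalent. The model cone metric is $\omega_{(\beta)}=\omega_q$, where $q=|z_1|^{2\beta}+|z_2|^2$.

\subsection{Polyhedral K\"ahler cones}
By \cite{Tro,LT}, $\mathbb{CP}^1$ carries a conformal metric $g$ of curvature $4$ with cone angle $2\pi\beta$ at the points $L_k$. It is unique if $d\ge3$; if $d=2$ we fix any one. Locally $g=|d\eta|^2/(1+|\eta|^2)^2$. Here $\eta$ is a holomorphic coordinate at a regular point, and $\eta=\zeta^\beta$ for a holomorphic coordinate $\zeta$ centred at a cone point. Let $\vartheta=w\,dz-z\,dw$. We pull $g$ back to $\CC^2\setminus L$ and define $r>0$ by
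\[
g=c^{-2}r^{-4}|P_d|^{2\beta-2}|\vartheta|^2 .
\]
Then $r(sx)=|s|^cr(x)$ for $s\in\CC^*$. The metric $g_F$ is the one with K\"ahler form $\omega_F=\omega_{r^2}$; see \cite{Pan,dB}. We check the properties that we need.

Define local holomorphic functions $Z_1,Z_2$ by $Z_2^2\,d\eta=c^{-1}P_d^{\beta-1}\vartheta$ and $Z_1=\eta Z_2$. Comparing the two expressions for $g$ gives $r^2=|Z_1|^2+|Z_2|^2$. The exterior derivative of the identity $Z_2dZ_1-Z_1dZ_2=c^{-1}P_d^{\beta-1}\vartheta$ is $dZ_1\wedge dZ_2=P_d^{\beta-1}dz\wedge dw$. Hence
\begin{equation}\label{cone}
\MA(r^2)=|P_d|^{2\beta-2},\qquad |\partial r^2|_F^2=r^2 .
\end{equation}
The $Z_k$ are homogeneous of degree $c$, so $g_F$ is a flat cone over the link $\{r=1\}$, with radius $r$. Near a point of $L\setminus\{0\}$ the function $Z_2$ is holomorphic and nonzero. So $z_1=\zeta Z_2^{1/\beta}$ and $z_2=Z_2$ are coordinates there, in which $r^2=q$ and $\omega_F=\omega_{(\beta)}$.

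\subsection{Interior Schauder estimates}\label{schauder}
Let $D=\{z_1=0\}$, $\cB_\rho=\{q<\rho^2\}$ and $z_1=r_1^{1/\beta}e^{i\theta_1}$. In the \emph{cone coordinates} $(r_1e^{i\theta_1},z_2)$ the model metric is uniformly equivalent to the Euclidean one, and $\cB_\rho$ is a round ball. H\"older and Sobolev spaces of functions refer to these coordinates. We always take $0<\alpha<\min\{1,\beta^{-1}-1\}$.

A $(1,1)$-form is $C^\alpha$ if its coefficients in the coframe $\epsilon=dr_1+i\beta r_1d\theta_1$, $dz_2$ are $C^\alpha$, and the mixed ones vanish on $D$. A function $h$ is $C^{2,\alpha}$ if $h$, the coefficients of $\partial h$, and the form $\omega_h$ are $C^\alpha$. These notions are invariant under holomorphic changes of coordinates preserving $D$. A K\"ahler metric \emph{has cone angle $2\pi\beta$} along $D$ if it is smooth off $D$, locally equivalent to $\omega_{(\beta)}$, and $C^\alpha$ for some $\alpha$.

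\begin{proposition}[{\cite[\S4.2]{Don}; see also \cite[Corollary 1.1, Theorem 1.2]{GS}}]\label{sch}
If $h\in W^{1,2}(\cB_1)$ and the weak Laplacian of $h$ for $\omega_{(\beta)}$ is $C^\alpha$, then $h$ is locally $C^{2,\alpha}$. If $\omega\simeq\omega_{(\beta)}$ is a $C^\alpha$ K\"ahler metric on $\cB_1$ and $h$ is $C^{2,\alpha}$, then
\[
\|h\|_{C^{2,\alpha}(\cB_{1/2})}\le K\big(\|\Delta_\omega h\|_{C^\alpha(\cB_1)}+\|h\|_{C^0(\cB_1)}\big).
\]
Here $K$ depends only on $\alpha$, $\beta$, the equivalence constant and the $C^\alpha$ norm of $\omega$.
\end{proposition}

We also use that $D$ is negligible for bounded functions. Let $\omega\simeq\omega_{(\beta)}$ be K\"ahler on $\cB_1\setminus D$. In cone coordinates $\Delta_\omega$ is a uniformly elliptic operator in divergence form. Take a smooth $\tau$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. As $\delta\to0$, the cut-offs $\tau(\delta\log|z_1|)$ have gradient tending to $0$ in $L^2$ and Laplacian tending to $0$ in $L^1$. So for bounded functions which satisfy $\Delta_\omega h\ge-K$ off $D$ we may integrate by parts across $D$. Such functions lie in $W^{1,2}_{loc}$, and their differential inequalities hold weakly on $\cB_1$.

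\section{Reference metrics}\label{reference}

We describe the behaviour at infinity by rescaling to a fixed annulus $\cA=\{R^{-1}\le r\le R\}$, where $R>1$ is arbitrary. H\"older norms on $\cA$ are defined by finitely many flat charts. They are those of Subsection \ref{schauder} near $L$, and the usual ones elsewhere. For $t>0$ and a function $u$, set
\[
P_t(x)=t^dP(x/t),\qquad u^t(x)=t^{2c}u(x/t).
\]
Then $P_t$ is a polynomial in $(x,t)$ with $P_0=P_d$. Since $4c-4=d(2\beta-2)$, the value of $\MA(u^t)/|P_t|^{2\beta-2}$ at $x$ equals that of $\MA(u)/\mu$ at $x/t$.

\subsection{A diffeomorphism}
\begin{lemma}\label{diffeo}
There is $H\in\mathcal D$ whose inverse $G$ has the following properties on $\cA$, for small $t\ge0$.
\begin{enumerate}
\item[(a)] $G_t(x)=tG(x/t)$ is smooth in $(x,t)$ up to $t=0$, with $G_0=\mathrm{id}$, and is holomorphic on a fixed neighbourhood of $L$.
\item[(b)] $(P_t\circ G_t)/P_d$ is smooth in $(x,t)$, and equals $1$ at $t=0$.
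\end{enumerate}
\end{lemma}

\begin{proof}
Take linear coordinates $(\ell_k,m_k)$ with $L_k=\{\ell_k=0\}$, and let $e_k=\partial/\partial\ell_k$. The polynomial $P_t$ is homogeneous in $(\ell_k,m_k,t)$ and has a simple zero in $\ell_k$ at $(0,1,0)$. By the implicit function theorem, its zeros with $\ell_k/m_k$ and $t/m_k$ small are given by $\ell_k=t\,b_k(t/m_k)$, with $b_k$ holomorphic near $0$. So outside a compact set $C$ is the union of the graphs $\ell_k=b_k(1/m_k)$.

Choose smooth functions $\chi_k$, homogeneous of degree $0$, equal to $1$ near $L_k$ and supported in disjoint narrow cones. Let $\chi_0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For large $R_0$ put
\[
G(x)=x+\chi_0(|x|/R_0)\sum_{k=1}^d\chi_k(x)\,b_k(1/m_k)\,e_k .
\]
The derivatives of $G-\mathrm{id}$ of order $n$ are $O(|x|^{-n})$, uniformly in $R_0$. So $|DG-\mathrm{Id}|\le1/2$ when $R_0$ is large, and $G$ is a diffeomorphism. Its inverse obeys bounds of the same form, by the chain rule, and maps $C$ to $L$ near infinity.

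On $\cA$ we have $G_t(x)=x+t\sum_k\chi_k(x)b_k(t/m_k)e_k$, which gives (a). Near $L$ the function $P_t\circ G_t$ is holomorphic in $(x,t)$ and vanishes on $L$, which gives (b).
\end{proof}

\subsection{Construction of $\phi$}
Let $\sigma=1+|x|^2$. We measure all metrics against the Hermitian form
\begin{equation}\label{hat}
\hat\omega=\sigma^{c-1}\omega_{euc}+\sigma^{c-d\beta}\mu\,\tfrac i2\,dP\wedge d\overline P ,
\end{equation}
which need not be closed. Since $dP\neq0$ on $C$, it is equivalent to $\omega_{(\beta)}$ near each point of $C$.

Let $N=1$ if $c<1/2$ and $N=2$ if $c\ge1/2$. Then $N/c>2$, so we can fix $a\in(0,1)$ with
\begin{equation}\label{a}
-\nu\le 2+2a<N/c .
\end{equation}

\begin{proposition}\label{ref}
There is a continuous plurisubharmonic function $\phi\ge1$ on $\CC^2$, smooth off $C$, with the following properties. We write $\MA(\phi)=e^f\mu$.
\begin{enumerate}
\item[(i)] $\phi\simeq1+r^2$ and $\omega_\phi\simeq\hat\omega$.
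\item[(ii)] $|f|\le K\phi^{-1-a}$.
\item[(iii)] $1-\frac{1+a}{2}\,|\partial\phi|_\phi^2/\phi\ge\kappa$ for a constant $\kappa>0$.
\item[(iv)] As $t\to0$, in $C^\alpha(\cA)$ we have $G_t^*\omega_{\phi^t}-\omega_F=O(t|\log t|)$ and $f(G_t/t)=O(t^{c(2+2a)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Expansion.} For a function $\psi$ on $\cA$ let $\omega^t_\psi=G_t^*\omega_{\psi\circ G_t^{-1}}$. By Lemma \ref{diffeo}(a), $\omega_\psi^t=\omega_\psi+tE_t\psi$. Here $E_t$ is a linear second order operator whose coefficients are smooth in $(x,t)$ and vanish near $L$. By Lemma \ref{diffeo}(b) and \eqref{cone}, $G_t^*(|P_t|^{2\beta-2}\Omega\wedge\overline\Omega)=(1+tk_t)\,\omega_F^2$ with $k_t$ smooth in $(x,t)$. Therefore, for small $\psi$, in $C^\alpha(\cA)$,
\begin{equation}\label{expand}
\frac{(\omega^t_{r^2+\psi})^2}{G_t^*(|P_t|^{2\beta-2}\Omega\wedge\overline\Omega)}=1+tf_1+\Delta_F\psi+O\big(t^2+\|\psi\|_{C^{2,\alpha}}^2\big),
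\end{equation}
where $f_1$ is smooth on $\CC^2\setminus\{0\}$. When $\psi=0$ the left side depends only on $x/t$. So $f_1$ is homogeneous of degree $-1$ in $x$. That is, $f_1=r^{\gamma-2}\hat f$, where $\gamma=2-1/c$ and $\hat f$ is a function on the link.

\emph{Correction.} If $c<1/2$, put $v=0$. Otherwise $\gamma\ge0$. The link is compact and bi-Lipschitz to a smooth Riemannian manifold, so the Fredholm alternative holds for its Laplace--Beltrami operator $\Delta_{\overline g}$. We can thus write
\[
-4\hat f=\big(\Delta_{\overline g}+\gamma(\gamma+2)\big)v_0+(2\gamma+2)v_1 ,
\]
with $v_0,v_1\in W^{1,2}$ and $v_1$ in the kernel of $\Delta_{\overline g}+\gamma(\gamma+2)$. Put $v=r^\gamma(v_0+v_1\log r)$. Since $4\Delta_F=\partial_r^2+3r^{-1}\partial_r+r^{-2}\Delta_{\overline g}$, we have $\Delta_Fv=-f_1$ and $\Delta_F(r^\gamma v_1)=0$ weakly. By Proposition \ref{sch}, both $v$ and $r^\gamma v_1$ lie in $C^{2,\alpha}(\cA)$, and they are smooth off $L$. Now $v^t=t\,(v-c\log t\cdot r^\gamma v_1)$, so
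\[
\Delta_Fv^t=-tf_1,\qquad \|v^t\|_{C^{2,\alpha}}=O(t|\log t|).
\]

In both cases set $\phi_\infty=(r^2+v)\circ H$ near infinity, so that $\phi_\infty^t\circ G_t=r^2+v^t$. With $\psi=v^t$, the right side of \eqref{expand} is $1+O(t^N\log^2t)$. By \eqref{a}, $\phi_\infty$ satisfies (iv). As $r(x/t)\simeq t^{-c}$ on $\cA$, it also satisfies (ii) near infinity. By \eqref{cone}, $|\partial\phi_\infty|^2_{\phi_\infty}/\phi_\infty\to1$ at infinity.

The rescaling of $\hat\omega$ is given by \eqref{hat} with $P_t$ and $t^2+|x|^2$ in place of $P$ and $\sigma$. By Lemma \ref{diffeo}, the pull-back of this metric by $G_t$ is uniformly equivalent on $\cA$ to $|dx|^2+|P_d|^{2\beta-2}|dP_d|^2$, and hence to $g_F$. So $\phi_\infty$ satisfies (i) on $\{|x|\ge R_1\}$ for some $R_1$.

\emph{Extension.} Let $s_1=\max_{|x|=R_1}\phi_\infty$, and take $R_2>R_1$ with $\phi_\infty>s_1+4$ on $|x|=R_2$. Put
\[
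\phi_0=s_1+2+\delta\big(|x|^2+|P|^{2\beta}\big),
\]
with $\delta>0$ so small that $\phi_0<s_1+3$ on $|x|\le R_2$. On this ball $\omega_{\phi_0}\simeq\hat\omega$. Let $m$ be a smooth convex function with $m(s)=|s|$ for $|s|\ge1$. Define $\phi=\phi_0$ for $|x|\le R_1$, $\phi=\phi_\infty$ for $|x|\ge R_2$, and in between take the regularized maximum
\[
\phi=\tfrac12\big(\phi_0+\phi_\infty+m(\phi_0-\phi_\infty)\big).
\]
There $\omega_\phi$ is a convex combination of $\omega_{\phi_0}$ and $\omega_{\phi_\infty}$, plus a nonnegative term. That term is bounded by $K\hat\omega$, because both functions have bounded gradient for $\hat\omega$. So $\omega_\phi\simeq\hat\omega$ everywhere. In particular $f$ and $|\partial\phi|_\phi$ are bounded on bounded sets.

Since $\phi$ is continuous, it is plurisubharmonic across $C$. Finally $(1+a)/2<1$, so adding a large constant to $\phi$ gives $\phi\ge1$ and (iii), and preserves the other properties.
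\end{proof}

\section{A priori estimates for the Monge--Amp\`ere equation}\label{apriori}

Subsections \ref{approx} to \ref{weighted} prove the following.

\begin{proposition}\label{exist}
There is a smooth function $u$ on $\CC^2\setminus C$ with
\[
\MA(u)=\mu,\qquad \omega_u\simeq\omega_\phi,\qquad |u-\phi|\le K\phi^{-a}.
\]
\end{proposition}

The maximum principle is used in this form.

\begin{lemma}\label{max}
Let $U\subset\CC^2$ be a bounded open set. Let $\Psi$ be smooth and bounded above on $U\setminus C$, with $\Psi\to-\infty$ at $\partial U$. If $s<\sup\Psi$, then $\Psi>s$ and $\omega_\Psi\le0$ at some point of $U\setminus C$.
\end{lemma}

\begin{proof}
Take a maximum point of $\Psi+\delta\log(|P|/\sup_U|P|)$ for small $\delta>0$. The added term is nonpositive, is pluriharmonic off $C$, and tends to $-\infty$ at $C$.
\end{proof}

\subsection{The approximating equations}\label{approx}
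We need the theorem of Cheng--Yau \cite[Theorem 4.4]{CY} only for the Bergman metric of a ball $B\subset\CC^2$. In that case it says the following. For $\lambda>0$ and $\Phi\in C^\infty(\overline B)$, the equation $\MA(u)=e^{\lambda u+\Phi}$ has a smooth solution on $B$ such that $u\to+\infty$ at $\partial B$ and $\omega_u$ is uniformly equivalent to the Bergman metric.

Let $\phi_j$ be the convolution of $\phi$ with a radial mollifier of radius $1/j$. These functions are smooth and plurisubharmonic, and they decrease to $\phi$. The functions $\mu_j=(|P|^2+1/j)^{\beta-1}$ increase to $\mu$. For $0<\lambda\le1$, let $u_j$ be the Cheng--Yau solution on $B_j=\{|x|<j\}$ of
\begin{equation}\label{eqj}
\MA(u_j)=e^{\lambda(u_j-\phi_j)}\mu_j .
\end{equation}
The function $u_{j+1}-u_j$ attains its maximum over $B_j$. At a maximum point $\MA(u_{j+1})\le\MA(u_j)$, which by \eqref{eqj} forces $u_{j+1}\le u_j$ there. So the sequence $u_j$ is decreasing.

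\subsection{$C^0$ estimate from below}
For a large constant $M$ let
\[
\lu=\chi(\phi),\qquad \chi(s)=s-\int_s^\infty\Big(\sqrt{1+My^{-1-a}}-1\Big)\,dy .
\]
Then $\phi-K\phi^{-a}\le\lu\le\phi$. The eigenvalues of $\omega_{\lu}$ relative to $\omega_\phi$ are $\chi'$ and $\chi'+\chi''|\partial\phi|_\phi^2$. By Proposition \ref{ref}(ii) and (iii), their product is
\[
1+M\phi^{-1-a}\Big(1-\frac{1+a}2\,\frac{|\partial\phi|^2_\phi}{\phi}\Big)\ge1+\kappa M\phi^{-1-a}\ge e^{-f}
\]
once $M$ is large. Fix such an $M$. As $1\le\chi'\le\sqrt{1+M}$, we obtain
\begin{equation}\label{sub}
\MA(\lu)\ge\mu,\qquad \omega_{\lu}\ge K_0^{-1}\hat\omega
\end{equation}
off $C$, for a constant $K_0$.

\begin{lemma}\label{lower}
$u_j\ge\lu$ on $B_j$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{max}, applied to $\lu-u_j$, gives a point off $C$ where $u_j<\lu\le\phi_j$ and $\omega_{\lu}\le\omega_{u_j}$. At this point $\mu\le\MA(\lu)\le\MA(u_j)<\mu_j$, which is false.
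\end{proof}

\subsection{$C^2$ estimate}
Let $\hat\omega_j\le\hat\omega$ be the smooth form obtained from \eqref{hat} by replacing $\mu$ with $\mu_j$.

\begin{lemma}\label{C2}
There is $A$, independent of $j$ and $\lambda$, such that $\tr_{\omega_{u_j}}\hat\omega_j\le(2A+1)\,e^{A(u_j-\lu)}$ on $B_j$.
\end{lemma}

\begin{proof}
Norms and $\Delta$ refer to $\omega_{u_j}$. The trace in question is $T=T_1+T_2+T_3$, where
\[
T_1=\sigma^{c-1}|dz|^2,\qquad T_2=\sigma^{c-1}|dw|^2,\qquad T_3=\sigma^{c-d\beta}\mu_j|dP|^2 .
\]
By \eqref{eqj} and the plurisubharmonicity of $\phi_j$, the Ricci tensor $R_{k\overline l}=-\partial_k\partial_{\overline l}\log\MA(u_j)$ satisfies
\[
R_{k\overline l}\ge-\lambda(u_j)_{k\overline l}+S_{k\overline l},\qquad S_{k\overline l}=-\partial_k\partial_{\overline l}\log\mu_j=\frac{1-\beta}{j\,(|P|^2+1/j)^{2}}\,P_k\overline{P_l}\ge0 .
\]
For a holomorphic $1$-form $\xi$, Bochner's formula gives $\Delta\log|\xi|^2\ge R(X,\overline X)$ where $\xi\ne0$. Here $X$ is the unit $(1,0)$-vector dual to $\xi$. Hence $\Delta\log|dz|^2\ge-\lambda$ and $\Delta\log|dw|^2\ge-\lambda$.

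Now take $\xi=dP$. Since $S$ is a multiple of $dP\otimes d\overline P$, the number $S(X,\overline X)$ is the whole trace of $S$, namely $-\Delta\log\mu_j$. So
\[
\Delta\log\big(\mu_j|dP|^2\big)\ge-\lambda .
\]
Also $0\le\omega_{\log\sigma}\le\sigma^{-1}\omega_{euc}\le\hat\omega_j$, so $0\le\Delta\log\sigma\le T$. With $K_1=|c-1|+|c-d\beta|$, we conclude that $\Delta\log T_k\ge-1-K_1T$ for $k=1,2,3$. By convexity of $\log\sum_k e^{y_k}$,
\[
\Delta\log T\ge\sum_k\frac{T_k}{T}\,\Delta\log T_k\ge-1-K_1T .
\]
The inequality between the outer terms extends by continuity to the zeros of $dP$.

By \eqref{sub}, $\Delta(\lu-u_j)\ge T/K_0-2$ off $C$. So for $A=K_0(K_1+1)$ the function $\Psi=\log T-A(u_j-\lu)$ satisfies
\[
\Delta\Psi\ge T-2A-1 .
\]
The function $T$ is bounded on $B_j$, because the Bergman metric dominates a multiple of $\omega_{euc}$. Hence $\Psi\to-\infty$ at $\partial B_j$. At any point given by Lemma \ref{max} we have $T\le2A+1$, and then $\Psi\le\log(2A+1)$ by Lemma \ref{lower}. Thus $\sup\Psi\le\log(2A+1)$.
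\end{proof}

Let $u_\lambda=\lim_j u_j\ge\lu$, a locally bounded function on $\CC^2$. On a compact subset of $\CC^2\setminus C$, Lemma \ref{C2} bounds $\omega_{u_j}$ from below, and then \eqref{eqj} bounds it from above. So the $u_j$, and with them the right sides of \eqref{eqj}, are locally bounded in $C^1$. The Evans--Krylov theorem gives an interior $C^{2,\alpha}$ bound for a solution with bounded Laplacian and positive H\"older right side \cite{Wang}. Schauder theory then bounds all derivatives. So $u_j\to u_\lambda$ smoothly off $C$, and there
\begin{equation}\label{eql}
\MA(u_\lambda)=e^{\lambda(u_\lambda-\phi)}\mu,\qquad \tr_{\omega_{u_\lambda}}\hat\omega\le(2A+1)\,e^{A(u_\lambda-\lu)} .
\end{equation}

\subsection{Weighted estimate from above}\label{weighted}
\begin{lemma}\label{upper}
$u_\lambda\le\phi+M'\phi^{-a}$ off $C$, with $M'$ independent of $\lambda$.
\end{lemma}

\begin{proof}
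Let $h=u_\lambda-\phi$. By \eqref{eql} and the arithmetic-geometric mean inequality, $2+\Delta_\phi h\ge2e^{(\lambda h-f)/2}$. Put $\delta=\frac14\lambda^2\inf e^{-f/2}>0$. Where $h\ge0$ we get
\[
\Delta_\phi h\ge\delta h^2-f .
\]
By Proposition \ref{ref}(iii), $\Delta_\phi\phi^{-a}\le-2a\kappa\phi^{-1-a}$. By (ii) we can therefore fix $M'>0$ with $\Delta_\phi(M'\phi^{-a})\le-|f|$.

On $U=\{\phi<R\}$ let $b=16\delta^{-1}R\,(R-\phi)^{-2}$. Since $|\partial\phi|^2_\phi\le2\phi$,
\[
\Delta_\phi b=\frac{16R}{\delta}\cdot\frac{4(R-\phi)+6|\partial\phi|_\phi^2}{(R-\phi)^4}\le\delta b^2 .
\]
Suppose that $\Psi=h-M'\phi^{-a}-b$ is positive somewhere in $U\setminus C$. Then Lemma \ref{max} gives a point with $h>b>0$ and $0\ge\Delta_\phi\Psi\ge\delta(h^2-b^2)$, which is absurd. So $\Psi\le0$. Finally, $b\to0$ pointwise as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By Lemmas \ref{lower} and \ref{upper}, $|u_\lambda-\phi|\le K\phi^{-a}$ uniformly in $\lambda$. So \eqref{eql} gives $\omega_{u_\lambda}\ge K^{-1}\omega_\phi$ and $\MA(u_\lambda)\le K\MA(\phi)$. Hence $\omega_{u_\lambda}\simeq\omega_\phi$, uniformly in $\lambda$. By the same interior estimates as before, $u_\lambda$ converges smoothly off $C$ along a sequence $\lambda\to0$. The limit is the required $u$.
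\end{proof}

\subsection{$C^{2,\alpha}$ estimate}
\begin{proposition}\label{holder}
Let $\omega$ be a smooth K\"ahler form on $\cB_1\setminus D$ with $\omega^2=\omega_{(\beta)}^2$ and $\Lambda^{-1}\omega_{(\beta)}\le\omega\le\Lambda\omega_{(\beta)}$. Then $\|\omega\|_{C^\alpha(\cB_{1/2})}\le K$, where $\alpha>0$ and $K$ depend only on $\beta$ and $\Lambda$.
\end{proposition}

\begin{proof}
Let $(g_{k\overline l})$ be the matrix of $\omega$ in the local flat coordinates $(z_1^\beta,z_2)$. Its diagonal entries are single valued, while $g_{1\overline2}$ is multiplied by $e^{\pm2\pi i\beta}\neq1$ on going around $D$. We have
\begin{equation}\label{det}
g_{1\overline1}\,g_{2\overline2}=1+|g_{1\overline2}|^2 .
\end{equation}
Differentiating $\log\det g=0$ twice gives $\Delta_\omega g_{k\overline k}=g^{i\overline n}g^{m\overline j}\,\partial_kg_{i\overline j}\,\partial_{\overline k}g_{m\overline n}$. So each $g_{k\overline k}$ is subharmonic, and $\Delta_\omega(g_{1\overline1}+g_{2\overline2})\ge K^{-1}|\nabla g|^2$, where $\nabla$ is the flat derivative.

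Centre the balls $\cB_\rho$ at any point of $D\cap\cB_{1/2}$. For $\rho\le1/8$ put
\[
M_k(\rho)=\sup_{\cB_\rho}g_{k\overline k},\qquad \Theta(\rho)=M_1(\rho)M_2(\rho)-1,\qquad V=\sum_{k=1}^2\big(M_k(4\rho)-g_{k\overline k}\big).
\]
By \eqref{det}, on $\cB_\rho$ we have $|g_{1\overline2}|^2\le\Theta(\rho)$ and $0\le M_k(\rho)-g_{k\overline k}\le\Lambda\Theta(\rho)$. We show that $\Theta$ decays like a power of $\rho$.

Each summand of $V$ is a nonnegative weak supersolution on $\cB_{4\rho}$, by Subsection \ref{schauder}. The weak Harnack inequality \cite[Theorem 8.18]{GT} bounds its mean over $\cB_{2\rho}$ by a constant times its infimum over $\cB_\rho$. Hence
\begin{equation}\label{harnack}
\rho^{-4}\int_{\cB_{2\rho}}V\le K\sum_k\big(M_k(4\rho)-M_k(\rho)\big)\le K\big(\Theta(4\rho)-\Theta(\rho)\big).
\end{equation}
Integrating $\nabla g_{1\overline2}$ around a circle on which $r_1$ and $z_2$ are constant shows that $|1-e^{2\pi i\beta}|\,|g_{1\overline2}|\le\oint|\nabla g|$ on that circle. Let $\tau\ge0$ be a function of $q/\rho^2$, equal to $1$ on $\cB_\rho$ and supported in $\cB_{2\rho}$, so that $|\Delta_\omega\tau|\le K\rho^{-2}$. Using Cauchy--Schwarz on the circles and then integrating by parts,
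\begin{equation}\label{holonomy}
\int_{\cB_\rho}|g_{1\overline2}|^2\le K\rho^2\int_{\cB_\rho}|\nabla g|^2\le K\rho^2\int\tau\,(-\Delta_\omega V)\le K\int_{\cB_{2\rho}}V .
\end{equation}
By \eqref{det}, $\Theta(4\rho)\le\Lambda V+|g_{1\overline2}|^2$ at every point of $\cB_\rho\setminus D$. Averaging this and using \eqref{harnack} and \eqref{holonomy}, we get
\[
\Theta(4\rho)\le K\big(\Theta(4\rho)-\Theta(\rho)\big).
\]
So $\Theta(\rho)\le(1-1/K)\,\Theta(4\rho)$. By iteration, $\Theta(\rho)\le K\rho^{4\alpha}$ for some small $\alpha\le1/2$.

Thus the coefficients of $\omega$ in the coframe $\epsilon,dz_2$ oscillate by at most $K\rho^{2\alpha}$ on $\cB_\rho$, and the mixed ones tend to $0$ at $D$. At distance $\rho$ from $D$ their gradients are at most $K/\rho$, by the interior third order estimate for smooth solutions of $\det g=1$ \cite{RS}. Take two points at small distance $s$. If one of them is within $\sqrt s$ of $D$, the oscillation bound shows that the coefficients at the two points differ by at most $Ks^\alpha$. Otherwise the gradient bound shows that they differ by at most $K\sqrt s$.
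\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\begin{proof}
Let $\omega_{RF}=\omega_u$, with $u$ from Proposition \ref{exist}, and let $H$ be as in Lemma \ref{diffeo}. Then \eqref{RF} holds.

Near a point of $C$ take coordinates with $C=\{z_1=0\}$. There $\omega_u\simeq\omega_{(\beta)}$ and $\omega_u^2=|J|^2\omega_{(\beta)}^2$, with $J$ holomorphic and nowhere zero. Replacing $z_2$ by $\int_0^{z_2}J\,dz_2$ makes $J=1$. After a dilation, Proposition \ref{holder} shows that $\omega_u$ has cone angle $2\pi\beta$ along $C$.

The same argument applies to $G_t^*\omega_{u^t}$ on $\cA$ near $L$, uniformly for small $t$. Indeed, $G_t$ is holomorphic there, the metric is uniformly equivalent to $\omega_F$, and $J=1+O(t)$ by Lemma \ref{diffeo}. Away from $L$ the usual interior estimates apply to $u^t$. So, for some $\alpha>0$, the forms $G_t^*\omega_{u^t}$ are bounded in $C^\alpha(\cA)$.

Put $h=u^t-\phi^t$. On $G_t(\cA)$ we have $|h|\le Kt^{c(2+2a)}$ by Proposition \ref{exist}, and
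\[
(\omega_{u^t}+\omega_{\phi^t})\wedge\omega_h=\big(e^{-f(\cdot/t)}-1\big)\,\omega_{\phi^t}^2 .
\]
This is a Poisson equation for the K\"ahler metric $\omega_{u^t}+\omega_{\phi^t}$, which is bounded in $C^\alpha$ and uniformly equivalent to the flat one. By Proposition \ref{ref}(iv), its right side is $O(t^{c(2+2a)})$ in $C^\alpha$. Since $h$ is bounded and $\omega_h$ is $C^\alpha$, both parts of Proposition \ref{sch} apply near the curve, and the usual Schauder estimate applies elsewhere. So $h\circ G_t=O(t^{c(2+2a)})$ in $C^{2,\alpha}$ on any smaller annulus. With Proposition \ref{ref}(iv) and \eqref{a}, this gives
\[
\|G_t^*\omega_{u^t}-\omega_F\|_{C^\alpha}=O\big(t^{c(2+2a)}+t|\log t|\big)=O(t^{-c\nu}).
\]
The complex structure pulled back by $G_t$ is the standard one near $L$, and differs from it by $O(t)$ elsewhere. So the same bound holds for the difference of the Riemannian metrics. Since $r(x/t)\simeq t^{-c}$ on the annulus, this is \eqref{AC}.
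\end{proof}

The exponent $\alpha$ obtained here is small, which is all that Theorem \ref{thm} requires. Applying \cite[Theorem 1.6]{CW1} and \cite[Theorem 1.7]{CW2} to $u$ afterwards raises it to any $\alpha<\min\{1,\beta^{-1}-1\}$, and the last step above then works with that exponent.

\end{document}
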